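\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\iso}{iso}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The maximum sphere-of-influence dimension]
{The Maximum Sphere-of-Influence Dimension of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sphere-of-influence dimension $\sig(G)$ is the least $d$ for which $G$ is the sphere-of-influence graph of a point set in $\mathbb R^d$ under the maximum norm. Boyer, Lister, and Shader conjectured in 2000 that $\sig(G)\le\lceil 2n/3\rceil$ for every graph of order $n$ without isolated vertices. We prove the conjecture in the sharper form $\sig(G)\le\lfloor 2n/3\rfloor$, which is attained for every $n\ge2$. Nearest neighbors are supplied by a matching of $G$, coordinates by a matching of its complement, and the radii are ordered along the alternating components of the two matchings. We also prove that $\sig(G)\le(n+t)/2+\lceil\log_2n\rceil$, where $t$ is the induced odd cycle packing number of the complement. Consequently, a graph whose dimension is close to $2n/3$ becomes complete multipartite, with all parts of size three, after the deletion of few vertices.
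\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X\subset\mathbb R^d$ be a finite set of at least two points, and let $\|\cdot\|$ be the maximum norm. The \emph{radius} $r(x)$ of a point $x\in X$ is its distance to a nearest other point of $X$. The \emph{sphere-of-influence graph} of $X$ is the intersection graph of the open balls with these centers and radii. Thus distinct points $x,y$ are adjacent exactly when
\[
\|x-y\|<r(x)+r(y).
\]
A point is adjacent to its nearest neighbors, so such a graph has no isolated vertices. For a graph $G$ without isolated vertices, the \emph{sphere-of-influence dimension} $\sig(G)$ is the least $d$ for which $G$ has a \emph{realization} in $\mathbb R^d$, that is, a point set whose sphere-of-influence graph is isomorphic to $G$.

Sphere-of-influence graphs were introduced by Toussaint \cite{Toussaint1988} as a model in pattern recognition. Michael and Quint \cite{MichaelQuint2003} studied them under the maximum norm and showed that $\sig(G)\le n-1$ for every graph of order $n$ without isolated vertices. Complete multipartite graphs were treated by Boyer, Lister, and Shader \cite{BoyerListerShader2000}, and trees by Chandran, Chitnis, and Kumar \cite{ChandranChitnisKumar2013}. A related parameter is the \emph{cubicity}, the least dimension of an intersection representation by axis-parallel unit cubes. Roberts \cite{Roberts1969} proved that it is at most $\lfloor2n/3\rfloor$. His theorem does not apply to $\sig(G)$, because in a realization no open cube may contain another center and every cube must have another center on its boundary.

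Boyer, Lister, and Shader \cite{BoyerListerShader2000} conjectured that every graph of order $n$ without isolated vertices satisfies
\begin{equation}\label{eq:conjecture}
\sig(G)\le\left\lceil\frac{2n}{3}\right\rceil .
\end{equation}
This is known as the SIG dimension conjecture. Kumar and Singh \cite{KumarSingh2017} proved it for graphs with a perfect matching. For arbitrary graphs, Kainth, Kumar, and Pirzada \cite{KainthKumarPirzada2021} obtained the bound $\lfloor2n/3\rfloor+2$. We prove \eqref{eq:conjecture} and determine the exact maximum for every order.

\begin{theorem}\label{thm:main}
Every graph $G$ of order $n\ge2$ without isolated vertices satisfies
\[
\sig(G)\le\left\lfloor\frac{2n}{3}\right\rfloor .
\]
For every $n\ge2$, some graph of order $n$ attains equality.
\end{theorem}

For $n\ge4$, equality is attained by a complete multipartite graph with parts of size two or three. The upper bound uses coordinates in which two nonadjacent vertices lie at opposite ends, a device due to Roberts \cite{Roberts1969}. Such a coordinate can separate a third vertex from either end, but in general not from both. We therefore let the coordinates of two disjoint nonedges share the four vertex pairs between them. The obstacle is that two mutual nearest neighbors can be separated from opposite ends only if their radius is small enough. We take the nearest neighbors from a perfect matching of $G$ and the nonedges from a matching of $\overline G$. When the radii decrease along the alternating components of these matchings, the remaining restrictions reduce to coloring paths and cycles with two colors. Graphs without a perfect matching are then handled by the Gallai--Edmonds theorem.

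Since one coordinate serves two vertices, the construction gives much less than $2n/3$ unless the complement has a special structure. Let $t(G)$ be the largest number of components in an induced subgraph of $\overline G$ all of whose components are odd cycles. This is the \emph{induced odd cycle packing number} of $\overline G$.

\begin{theorem}\label{thm:refined}
Every graph $G$ of order $n\ge2$ without isolated vertices satisfies
\[
\sig(G)\le\frac{n+t(G)}{2}+\lceil\log_2n\rceil .
\]
\end{theorem}

\begin{corollary}\label{cor:stability}
If $G$ has order $n$ and $\sig(G)\ge 2n/3-s$, then one can delete at most $15(s+\lceil\log_2n\rceil)$ vertices of $G$ so that the remaining graph is complete multipartite with all parts of size three.
\end{corollary}

Theorem~\ref{thm:refined} is sharp up to its logarithmic term throughout the range of $t(G)$: a complete multipartite graph with at least two parts, each of size two or three, has dimension at least $(n+t(G))/2$.

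Section~\ref{sec:prelim} collects the factor theorems that we use and proves this lower bound. Section~\ref{sec:coordinates} constructs three kinds of coordinates, and Section~\ref{sec:alternating} combines them for graphs with a perfect matching. Section~\ref{sec:reduction} treats the other graphs. The main results are proved in Section~\ref{sec:factors}, and Section~\ref{sec:conclusion} records two remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops or multiple edges, apart from one auxiliary multigraph in Section~\ref{sec:alternating}. The complement of $G$ is $\overline G$, and $\iso(G)$ is the number of isolated vertices of $G$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

Appending zero coordinates to a realization gives a realization in any higher dimension. Translating realizations far apart shows that the dimension of a disconnected graph without isolated vertices is at most the largest dimension of a component.

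Put $\ell(0)=0$ and $\ell(j)=\lceil\log_2j\rceil$ for $j\ge1$. For every integer $j\ge0$,
\begin{equation}\label{eq:log}
\ell(j)\le\left\lceil\frac j2\right\rceil,\qquad
\ell(j)\le\frac{2j}{3},\qquad
\ell(j)\le\frac{j+4}{3}.
\end{equation}
It suffices to check these inequalities at the values $j=2,3,5,9,17,\dots$, where $\ell$ increases. The first three values are checked directly, and each later step increases $j$ by at least four.

The proofs rely on three classical results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:GE} If a connected graph $G$ has no perfect matching and is not factor-critical, then there is a nonempty set $A\subseteq V(G)$ such that $G-A$ has more than $|A|$ components and every vertex of $A$ has a neighbor outside $A$. This is part of the Gallai--Edmonds theorem \cite[Theorem~3.2.1]{LovaszPlummer1986}.
\item\label{F:Tutte} If $\iso(H-B)\le|B|$ for every $B\subseteq V(H)$, then $H$ has a spanning subgraph whose components are single edges and odd cycles \cite{Tutte1953}.
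\item\label{F:AAE} If $\iso(H-B)\le2|B|$ for every $B\subseteq V(H)$, then $H$ has a spanning subgraph whose components are paths on two or three vertices \cite{AkiyamaAvisEra1980}.
\end{enumerate}
The usual deficiency argument makes the last two results applicable to an arbitrary graph.

\begin{lemma}\label{lem:deficiency}
Let $H$ be a graph and let $q\in\{1,2\}$. There is a set $A\subseteq V(H)$ with the following properties, where $J$ is the set of isolated vertices of $H-A$ and $H'=H-(A\cup J)$. We have $|J|\ge q|A|$, and $\iso(H'-B)\le q|B|$ for every $B\subseteq V(H')$. If $A\ne\varnothing$, then some edge of $H$ joins $A$ to $J$.
\end{lemma}

\begin{proof}
Choose $A$ to maximize $\iso(H-A)-q|A|$. Comparison with the empty set gives $|J|\ge q|A|$. Since $\iso(H-(A\cup B))=|J|+\iso(H'-B)$, comparison with $A\cup B$ gives the second property. If $A\ne\varnothing$ and no edge joins $A$ to $J$, then $\iso(H)\ge|J|>|J|-q|A|$, contrary to the choice of $A$.
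\end{proof}

Lower bounds for complete multipartite graphs go back to \cite{BoyerListerShader2000}. For completeness, we prove the case needed here.

\begin{lemma}[Multipartite lower bound]\label{lem:lower}
Let $G$ be a complete multipartite graph of order $n$ with at least two parts, of which $t$ have size three and the others size two. Then $\sig(G)\ge(n+t)/2$.
\end{lemma}

\begin{proof}
Fix a realization. In each coordinate, the ball of a vertex $v$ projects to an open interval of length $2r(v)$. Adjacent vertices have intersecting intervals in every coordinate, while nonadjacent vertices have disjoint intervals in at least one. An interval graph has no induced four-cycle, so each coordinate separates pairs from at most one part.

Suppose that one coordinate separates all three pairs of a part $\{a,b,c\}$, with the interval of $b$ in the middle. A nearest neighbor $w$ of $b$ satisfies $r(w)\le r(b)$ and belongs to another part. Its interval meets those of $a$ and $c$, and hence is longer than $2r(b)$. This is a contradiction. Each part of size three therefore needs two coordinates, and each part of size two needs one. The total is $2t+(n-3t)/2$.
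\end{proof}

\section{Admissible coordinates}\label{sec:coordinates}

We prescribe the radii and the nearest neighbors first, and then construct a realization one coordinate at a time. In this section $G=(V,E)$ has a fixed perfect matching $M$, and $v^*$ denotes the partner of $v$ in $M$. We also fix a function
\[
r\colon V\to[1,\tfrac32]\qquad\text{with}\qquad r(v)=r(v^*)\quad(v\in V).
\]
A function $f\colon V\to\mathbb R$ is \emph{admissible} if
\begin{align}
|f(u)-f(v)|&<r(u)+r(v)&&(uv\in E),\label{eq:A1}\\
|f(v)-f(v^*)|&\le r(v)&&(v\in V).\label{eq:A2}
\end{align}
It \emph{resolves} a pair $uv$ of distinct vertices if
\[
|f(u)-f(v)|\ge
\begin{cases}
\max\{r(u),r(v)\},&uv\in E,\\
r(u)+r(v),&uv\notin E.
\end{cases}
\]
In particular, a difference of at least $3/2$ resolves an edge.

\begin{lemma}\label{lem:realization}
If every pair of distinct vertices is resolved by at least one of the admissible functions $f_1,\dots,f_d$, then $\sig(G)\le d$.
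\end{lemma}

\begin{proof}
Place $v$ at $(f_1(v),\dots,f_d(v))$. Every other vertex is at distance at least $r(v)$ from $v$, and $v^*$ is at distance at most $r(v)$ by \eqref{eq:A2}. Hence the points are distinct and the radius of $v$ is $r(v)$. The distance between $u$ and $v$ is less than $r(u)+r(v)$ for an edge, by \eqref{eq:A1}, and is at least $r(u)+r(v)$ for a nonedge.
\end{proof}

The first two kinds of coordinates adapt standard constructions to prescribed radii: one coordinate for each vertex, and a binary encoding of a clique. Compare \cite{MichaelQuint2003}.

\begin{lemma}[Vertex and clique coordinates]\label{lem:basic}
For every $s\in V$, one admissible function resolves all pairs containing $s$. If $K$ is a clique and $r(v)=1$ whenever $v,v^*\in K$, then $\ell(|K|)$ admissible functions together resolve all pairs inside $K$.
\end{lemma}

\begin{proof}
For the first assertion, put $f(s)=0$ and $f(s^*)=r(s)$. Put $f(v)=3/2$ at the other neighbors of $s$, and $f(v)=r(s)+r(v)$ at its nonneighbors. This resolves every pair containing $s$, and \eqref{eq:A1} holds for the edges at $s$. It holds for all other edges because $|f(v)-7/4|<r(v)$ for $v\ne s$. The difference along $ss^*$ is $r(s)$. Along any other edge $vv^*$ of $M$ it is zero or $r(s)+r(v)-3/2$, and hence at most $r(v)$.

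For the second assertion, give the vertices of $K$ distinct sign vectors of length $\ell(|K|)$. In each coordinate put $f(v)=\pm(r(v)-1/2)$ for $v\in K$, with the assigned sign, and put $f=0$ elsewhere. Since $|f(v)|<r(v)$ for all $v$, condition \eqref{eq:A1} holds, as does \eqref{eq:A2} unless $v,v^*\in K$. In that case the difference is at most $1=r(v)$. Distinct vertices $u,v\in K$ have opposite signs in some coordinate, where their difference is $r(u)+r(v)-1\ge\max\{r(u),r(v)\}$.
\end{proof}

The third kind belongs to a nonedge $e$. For $z\in e$, write $z'$ for the other vertex of $e$. The intervals of the two vertices of $e$ will be separated by a gap of length $g$, and the other vertices will be placed according to a choice of \emph{targets} in $e$.

\begin{lemma}[Nonedge coordinate]\label{lem:nonedge}
Let $e=\{a,b\}$ be a nonedge, and put $U=V\setminus\{a,b,a^*,b^*\}$. Suppose that $g\in[1,3/2]$ and $\theta\colon U\to e$ satisfy
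\begin{align}
g&<r(z)&&\text{if }z\in e\text{ and }z^*z'\in E,\label{eq:gap}\\
\theta(v)&=\theta(v^*)&&\text{if }v\in U\text{ and }r(v)>g.\label{eq:target}
\end{align}
Then there is an admissible function that resolves all of the following:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item\label{N:target} the pairs $ab$, $a^*b$, $b^*a$, and the pair $v\,\theta(v)$ for every $v\in U$;
\item\label{N:both} both $va$ and $vb$, whenever $v\in U$ is adjacent to $a$ and $b$;
\item\label{N:small} both $va$ and $vb$, whenever $v\in U$ is adjacent to $\theta(v)'$ and $r(v)\le\min\{g,r(a),r(b)\}$;
\item\label{N:partner} the pair $zz^*$, whenever $z\in e$ and either $z^*z'\in E$ or $r(z)\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon(a)=-1$ and $\varepsilon(b)=1$. For $z\in e$ and $v\in U$, define
\begin{align*}
f(z)&=\varepsilon(z)\bigl(r(z)+g/2\bigr),\\
f(z^*)&=
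\begin{cases}
\varepsilon(z)\,g/2,&z^*z'\in E,\\
\varepsilon(z)\max\{g/2,\ r(z)-g/2\},&z^*z'\notin E,
\end{cases}\\
f(v)&=
\begin{cases}
0,&v\,\theta(v)\in E,\\
-\varepsilon(\theta(v))\bigl(r(v)-g/2\bigr),&v\,\theta(v)\notin E.
\end{cases}
\end{align*}
Every $v\notin e$ satisfies $|f(v)|<r(v)$ and $|f(v)|\le1$. In particular, \eqref{eq:A1} holds for edges disjoint from $e$.

Consider an edge $vz$ with $z\in e$. If $f(v)$ is zero or has the sign of $f(z)$, then the difference is at most $r(z)+g/2<r(z)+r(v)$. A vertex of $U$ with the opposite sign is nonadjacent to $z$. The only remaining possibility is $v=(z')^*$, where the difference is $r(z)+g$. This is less than $r(z)+r(v)$, by \eqref{eq:gap} applied to $z'$. Thus \eqref{eq:A1} holds.

For $z\in e$, the difference along $zz^*$ is $r(z)$ if $z^*z'\in E$, and $\min\{r(z),g\}$ otherwise. This proves \eqref{eq:A2} for these two edges, and also proves \ref{N:partner}. For $v\in U$, the difference along $vv^*$ is at most $r(v)-g/2$ unless the two values have opposite signs. Opposite signs require different targets, so \eqref{eq:target} gives $r(v)\le g$. The difference is then $2r(v)-g\le r(v)$. Hence $f$ is admissible.

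For each nonedge in \ref{N:target}, the definition gives a difference at least the sum of the two radii. For each edge in \ref{N:target} or \ref{N:both}, with end $z\in e$, the difference is at least $r(z)+g/2\ge3/2$. It remains to prove \ref{N:small}, and by \ref{N:both} we may assume that $v\,\theta(v)\notin E$. This nonedge is resolved by \ref{N:target}. For $z=\theta(v)'$ we have
\[
|f(z)-f(v)|=r(z)+g-r(v)\ge r(z)\ge r(v),
\]
so the edge $vz$ is resolved as well.
\end{proof}

\section{Alternating components and the partition bound}\label{sec:alternating}

We now choose the radii and the targets. Call a partition $(S,W,K)$ of $V(G)$, with empty classes allowed, \emph{suitable} if $\overline G[W]$ has a perfect matching, $K$ is a clique of $G$, and at most one vertex of $W$ has a nonneighbor in $K$. Its \emph{cost} is
\[
|S|+\frac{|W|}{2}+\ell(|K|).
\]

\begin{proposition}[Partition bound]\label{prop:partition}
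If $G$ has a perfect matching, then $\sig(G)$ is at most the cost of any suitable partition.
\end{proposition}

For the rest of this section, fix $G=(V,E)$, a perfect matching $M$, and a suitable partition $(S,W,K)$. Among the perfect matchings of $\overline G[W]$, choose $N$ so that the graph $(V,M\cup N)$ has as few cycles as possible. The components of this graph are called \emph{alternating components}. Each is a cycle or a path that begins and ends with an edge of $M$.

\begin{lemma}\label{lem:cycle}
If $Z$ is an alternating cycle and $e\in N$ does not belong to $Z$, then some edge of $G$ joins a vertex of $e$ to a vertex of $Z$.
\end{lemma}

\begin{proof}
Suppose not. Write $e=ab$, and let $xy$ be an edge of $N$ on $Z$. Replacing $ab,xy$ by $ax,by$ gives another perfect matching of $\overline G[W]$. This exchange inserts the path $Z-xy$ into the component of $ab$, which remains a path or remains a cycle. The number of cycles drops by one, contrary to the choice of $N$.
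\end{proof}

\subsection{Radii and gaps}

List the edges of $N$ as $e_1,\dots,e_m$, one alternating component at a time. Within a component, start with any edge of $N$, and require every later edge to be joined to an earlier one by an edge of $M$. If some vertex of $W$ has a nonneighbor in $K$, start the list with the edge that contains it.

For $v\in V$, let $\tau(v)$ be the least $j$ for which $e_j$ meets $\{v,v^*\}$, and put $\tau(v)=\infty$ if there is no such $j$. We regard both $\tau$ and $r$ as functions on the edges of $M$. Give radius $1$ to the edges with $\tau=\infty$. Give the other edges of $M$ distinct radii in $(1,3/2]$, so that a smaller value of $\tau$ always means a larger radius. At most two edges have $\tau=j$, and they are of the form $zz^*$ with $z\in e_j$. If there are two and exactly one satisfies $z^*z'\in E$, give that one the larger radius.

For $1\le j\le m$, let $g_j$ be the largest element of
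\[
\{1\}\cup\{r(v):\tau(v)>j\}\cup\{r(z):z\in e_j,\ \tau(z)=j,\ z^*z'\notin E\}.
\]
Let $U_j$ be obtained from $V$ by deleting the vertices of $e_j$ and their partners. No vertex of $U_j$ has $\tau=j$.

\begin{lemma}\label{lem:gaps}
Let $\theta_j\colon U_j\to e_j$ satisfy $\theta_j(v)=\theta_j(v^*)$ whenever $\tau(v)<j$. Then Lemma~\ref{lem:nonedge} applies to $e_j$, $g_j$, and $\theta_j$. The resulting function $f_j$ resolves every edge of $M$ with $\tau=j$. Moreover, every vertex with $\tau>j$ satisfies the radius condition in Lemma~\ref{lem:nonedge}\ref{N:small}.
\end{lemma}

\begin{proof}
Let $z\in e_j$ satisfy $z^*z'\in E$. Since $\tau(z)\le j$, the radius $r(z)$ exceeds $1$ and all radii with $\tau>j$. If $z'$ contributes to the third set defining $g_j$, then $r(z)>r(z')$, either because $\tau(z)<j$ or by the rule for ties. Thus \eqref{eq:gap} holds. If $v\in U_j$ and $r(v)>g_j$, then $\tau(v)<j$, so \eqref{eq:target} holds.

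By the definition of $g_j$, every edge of $M$ with $\tau=j$ falls under Lemma~\ref{lem:nonedge}\ref{N:partner}. Finally, if $\tau(v)>j$, then $r(v)\le g_j$ and $r(v)<r(z)$ for both $z\in e_j$.
\end{proof}

\subsection{The choice of targets}

The functions $f_j$ are constructed in decreasing order of $j$. Each one finishes the pairs between $e_j$ and the later edges of $N$, and does part of the work for the earlier edges. Given $f_j$, an index $i<j$, and a vertex $z\in e_j$, say that $z$ is \emph{prepared for $e_i$} if at least one of the following holds:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{P:partner} $z^*\in e_i$;
\item\label{P:neighbor} $\tau(z)>i$ and $z$ has a neighbor in $e_i$;
\item\label{P:resolved} $f_j$ resolves at least one of the two pairs between $z$ and $e_i$.
\end{enumerate}

\begin{lemma}[Target selection]\label{lem:selection}
The functions $\theta_m,\dots,\theta_1$ in Lemma~\ref{lem:gaps} can be chosen so that, for every $j$,
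\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item\label{S:later} for $k>j$, every pair between $e_j$ and $e_k$ that is not in $M$ is resolved by $f_j$ or $f_k$;
\item\label{S:clique} every pair between $e_j$ and $K$ that is not in $M$ is resolved by $f_j$;
\item\label{S:earlier} both vertices of $e_j$ are prepared for every $e_i$ with $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta_k$ has been chosen for all $k>j$. Parts \ref{N:target}--\ref{N:small} below refer to Lemma~\ref{lem:nonedge}.

We first prescribe the targets needed for \ref{S:later}. Let $v\in e_k$ with $k>j$. By \ref{S:earlier} for $k$, the vertex $v$ is prepared for $e_j$. If \ref{P:partner} holds, then one pair between $v$ and $e_j$ lies in $M$ and the other is resolved by \ref{N:target}, so nothing is prescribed. Otherwise $v\in U_j$. If \ref{P:neighbor} holds, choose $\theta_j(v)$ so that $\theta_j(v)'$ is a neighbor of $v$. Both pairs are then resolved by \ref{N:small}. In the remaining case, $f_k$ resolves $vz$ for some $z\in e_j$. We put $\theta_j(v)=z'$, and \ref{N:target} resolves the other pair.

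Next let $v\in K$. If $v^*\in e_j$, then \ref{N:target} applies as above. If $v\in U_j$ is adjacent to both vertices of $e_j$, then \ref{N:both} applies whatever its target is. Otherwise suitability and the choice of $e_1$ show that $j=1$ and that $v$ has a neighbor in $e_1$. Since $v\in U_1$, we have $\tau(v)>1$, and we prescribe its target as under \ref{P:neighbor}. This secures \ref{S:clique}.

Lemma~\ref{lem:gaps} places no restriction on the targets of vertices with $\tau>j$. We claim that at most one vertex $v$ with $\tau(v)<j$ has received a prescribed target. For such a vertex, $v\in e_k$ and $v^*\in e_i$ with $i<j<k$. Hence $e_i$, $e_j$, and $e_k$ lie in one alternating component. The edges of $N$ in this component that precede $e_j$ span a subpath, and only the two ends of this subpath have their partners outside it. One end has its partner in $e_j$, by the choice of the list. Therefore $v^*$ is the other end, which proves the claim.

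Form a multigraph $\Gamma$ whose nodes are the edges of $M$ that lie in $U_j$ and have $\tau<j$. For each $i<j$ with $e_i\subseteq U_j$, regard $e_i$ as an edge of $\Gamma$ joining the two distinct nodes that it meets. The components of $\Gamma$ are paths and cycles. We color the nodes with the two vertices of $e_j$, and use the color of a node as the target of both its vertices.

Color each path of $\Gamma$ properly. By the claim, this can be done in agreement with the prescribed targets. A cycle of $\Gamma$ comes from an alternating cycle $Z$ all of whose edges in $N$ precede $e_j$, so it carries no prescribed target. If the cycle of $\Gamma$ is even, color it properly. If it is odd, Lemma~\ref{lem:cycle} gives an edge $e_h$ on $Z$ and a vertex $z\in e_j$ with a neighbor in $e_h$. Give both ends of $e_h$ in $\Gamma$ the color $z'$, and color the rest of the cycle so that its other edges are properly colored. Choose all targets that are still undefined arbitrarily.

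It remains to check \ref{S:earlier}. Let $i<j$. If $e_i\not\subseteq U_j$, then $z^*\in e_i$ for some $z\in e_j$. Here $z$ satisfies \ref{P:partner}, and $z'$ satisfies \ref{P:resolved} because $f_j$ resolves $z^*z'$. If $e_i$ is a properly colored edge of $\Gamma$, then its vertices have different targets, and both vertices of $e_j$ satisfy \ref{P:resolved} by \ref{N:target}. Finally, suppose that $e_i$ is the exceptional edge $e_h$ of an odd cycle, with $z$ as above. Then $z'$ satisfies \ref{P:resolved}. The alternating component containing $zz^*$ is listed after $Z$, so $\tau(z)>h$ and $z$ satisfies \ref{P:neighbor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Take the $m=|W|/2$ functions from Lemma~\ref{lem:selection}. They resolve the pairs $e_j$ and, by Lemma~\ref{lem:gaps}, every edge of $M$ that meets $W$. By \ref{S:later} and \ref{S:clique}, they resolve all other pairs inside $W$ or between $W$ and $K$. An edge of $M$ inside $K$ has $\tau=\infty$ and hence radius $1$. Lemma~\ref{lem:basic} therefore gives $|S|+\ell(|K|)$ admissible functions that resolve the pairs meeting $S$ and the pairs inside $K$. Now apply Lemma~\ref{lem:realization}.
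\end{proof}

\section{Graphs without a perfect matching}\label{sec:reduction}

The preceding construction uses nearly equal radii. To pass to arbitrary graphs, we add vertices with very large radii to an existing realization. A vertex added in this way costs one coordinate, and pendant vertices attached to it can be placed using the old coordinates.

\begin{lemma}[Star extension]\label{lem:star}
Let $c$ be a nonisolated vertex of $G$, and let $L$ be a possibly empty set of vertices whose only neighbor is $c$. If $G-(L\cup\{c\})$ has a realization in $\mathbb R^d$ and $|L|\le2^d$, then $G$ has a realization in $\mathbb R^{d+1}$.
\end{lemma}

\begin{proof}
Let $x_u$ and $r(u)$ be the points and radii of the given realization. Choose $R$ larger than all $\|x_u\|$ and all $r(u)$. Put $h(u)=0$ if $u$ is adjacent to $c$, and $h(u)=r(u)$ otherwise. Place $u$ at $(x_u,h(u))$, place $c$ at $(0,-R)$, and place the vertices of $L$ at distinct points of $\{-R,R\}^d\times\{-2R\}$.

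Distances between old vertices do not change, since
\[
|h(u)-h(w)|\le\max\{r(u),r(w)\}\le\|x_u-x_w\|.
\]
The distance from $c$ to an old vertex $u$ is $R+h(u)$. A vertex of $L$ is at distance $R$ from $c$ and at distance at least $2R$ from every other vertex. Hence the old radii are unchanged and the vertices of $L$ have radius $R$. The vertex $c$ also has radius $R$, because it has a neighbor in $G$. In the resulting graph, $c$ is adjacent to an old vertex $u$ exactly when $h(u)<r(u)$, and each vertex of $L$ is adjacent only to $c$.
\end{proof}

\begin{corollary}\label{cor:critical}
If $G$ is factor-critical of order $n\ge3$ and has a suitable partition of cost $d$, then $\sig(G)\le\max\{d,(n+1)/2\}$.
\end{corollary}

\begin{proof}
Let $(S,W,K)$ be the partition. Suppose first that there is a vertex $c\in S$. Then $G-c$ has a perfect matching and a suitable partition of cost $d-1$. Since $G$ has no isolated vertices, Proposition~\ref{prop:partition} and Lemma~\ref{lem:star} give $\sig(G)\le d$.

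If $S=\varnothing$, then $|K|$ is odd, because $n$ is odd and $|W|$ is even. Move one vertex from $K$ to $S$. By \eqref{eq:log}, the new suitable partition has cost at most $1+|W|/2+(|K|-1)/2=(n+1)/2$, and the first case applies.
\end{proof}

\begin{proposition}[Gallai--Edmonds reduction]\label{prop:reduction}
Let $G$ be a graph of order $n$ without isolated vertices that has no perfect matching and is not factor-critical. Then either
\begin{equation}\label{eq:direct}
\sig(G)\le\min\left\{\frac{2n}{3},\ \frac n2+\ell(n)\right\},
\end{equation}
or $G$ has a nonempty proper induced subgraph $C$ without isolated vertices such that
\begin{equation}\label{eq:inductive}
\sig(G)\le\sig(C)+\frac{n-|V(C)|}{2}.
\end{equation}
\end{proposition}

\begin{proof}
If $G$ is disconnected, then a component of largest dimension satisfies \eqref{eq:inductive}. Assume that $G$ is connected, and take $A=\{c_1,\dots,c_a\}$ from \ref{F:GE}. Then $a<n/2$. Let $I$ be the set of isolated vertices of $G-A$, and put $j=|I|$ and $G_0=G-(A\cup I)$.

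Let $L_i$ consist of the vertices of $I$ whose first neighbor in the list $c_1,\dots,c_a$ is $c_i$. Let $G_i$ be the subgraph induced by $V(G_{i-1})\cup\{c_i\}\cup L_i$, so that $G_a=G$. In $G_i$, the only neighbor of a vertex of $L_i$ is $c_i$. Moreover, $c_i$ has a neighbor outside $A$, and every such neighbor belongs to $G_i$. Thus Lemma~\ref{lem:star} leads from $G_{i-1}$ to $G_i$ whenever $G_{i-1}$ has been realized in dimension at least $\ell(j)$.

Suppose that $G_0$ is nonempty. It has no isolated vertices, and
\[
\sig(G)\le\max\{\sig(G_0),\ell(j)\}+a.
\]
If the maximum is $\sig(G_0)$, let $C$ be a component of $G_0$ of largest dimension. The graph $G-A$ has at least $a$ other components, so $n-|V(C)|\ge2a$ and \eqref{eq:inductive} follows. Suppose instead that the maximum is $\ell(j)$. As $G_0$ has a component with at least two vertices, we have both $n\ge a+j+2$ and $n\ge2a+2$. Adding these inequalities and using \eqref{eq:log} gives
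\[
\sig(G)\le\ell(j)+a\le\frac{j+4+3a}{3}\le\frac{2n}{3}.
\]
Since also $\ell(j)+a\le\ell(n)+n/2$, we obtain \eqref{eq:direct}.

Finally, suppose that $G_0$ is empty. Then $n=a+j$ and $j\ge a+1\ge2$. The graph $G_1$ is a star with at least one and at most $j$ leaves. It is realized in dimension $\ell(j)$ by placing its center at the origin and its leaves at distinct sign vectors. Therefore
\[
\sig(G)\le\ell(j)+a-1\le\frac{j+1+3a}{3}\le\frac{2n}{3},
\]
and \eqref{eq:direct} follows as before.
\end{proof}

\section{Factors of the complement}\label{sec:factors}

It remains to find suitable partitions of small cost. Factors by short paths give the exact bound, while factors by edges and odd cycles give the refined one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every graph $G$ of order $n$ has a suitable partition of cost at most $2n/3$. Apply Lemma~\ref{lem:deficiency} to $H=\overline G$ with $q=2$, obtaining $A$, $J$, and $H'$. By \ref{F:AAE}, the vertices of $H'$ can be partitioned into paths on two or three vertices. Put one end of each three-vertex path into $S$, and put all other vertices of $H'$ into $W$. A two-vertex path contributes one to the cost, and a three-vertex path contributes two. The total is at most $2|V(H')|/3$.

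In $G$, all nonneighbors of a vertex of $J$ lie in $A$. If $A=\varnothing$, put $K=J$. This gives a suitable partition, and $\ell(|J|)\le2|J|/3$ by \eqref{eq:log}. If $A\ne\varnothing$, choose $v\in A$ and $u\in J$ that are adjacent in $H$. Add $u,v$ to $W$, add $A\setminus\{v\}$ to $S$, and put $K=J\setminus\{u\}$. Only $v$ can be a vertex of $W$ with a nonneighbor in $K$, so the partition is suitable. By \eqref{eq:log} and $|J|\ge2|A|$, the contribution of $A\cup J$ to its cost is
\[
|A|+\ell(|J|-1)\le|A|+\frac{|J|}{2}\le\frac23\bigl(|A|+|J|\bigr).
\]

We now prove $\sig(G)\le2n/3$ by induction on $n$. If $G$ has a perfect matching, which includes the case $n=2$, use Proposition~\ref{prop:partition}. If $G$ is factor-critical, use Corollary~\ref{cor:critical} and the inequality $(n+1)/2\le2n/3$ for $n\ge3$. Otherwise Proposition~\ref{prop:reduction} gives the bound, either directly or through the induction hypothesis for $C$. Since $\sig(G)$ is an integer, the upper bound follows.

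For $n\ge4$, write $n=3t+2p$ with integers $t\ge0$ and $p\in\{0,1,2\}$. Then $t+p\ge2$. By Lemma~\ref{lem:lower}, the complete multipartite graph with $t$ parts of size three and $p$ parts of size two has dimension at least $2t+p=\lfloor2n/3\rfloor$. For $n=2$, take $K_2$. For $n=3$, take $K_3$: among three points on a line, the distance between the outer two is the sum of their radii, so $\sig(K_3)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Apply Lemma~\ref{lem:deficiency} to $H=\overline G$ with $q=1$. By \ref{F:Tutte}, the vertices of $H'$ can be partitioned into single edges and odd cycles. Choose such a factor with as few vertices on cycles as possible. No edge of $H$ joins two of its cycles, since their union would then have a perfect matching. No cycle has a chord in $H$, since its vertices could then be partitioned into a shorter odd cycle and single edges. Hence the number $k$ of cycles is at most $t(G)$.

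Let $S$ consist of $A$ and one vertex from each cycle, let $K=J$, and put the remaining vertices into $W$. This partition is suitable. Since $|A|\le|J|$, its cost is
\[
|A|+\frac{n-|A|-|J|+k}{2}+\ell(|J|)\le\frac{n+t(G)}{2}+\ell(n).
\]
Proposition~\ref{prop:partition} and Corollary~\ref{cor:critical} now prove the theorem when $G$ has a perfect matching or is factor-critical. The other cases follow by induction from Proposition~\ref{prop:reduction}, because $t(C)\le t(G)$ for every induced subgraph $C$ of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Put $\sigma=s+\ell(n)$ and $t=t(G)$. Theorem~\ref{thm:refined} gives $t\ge n/3-2\sigma$. Take an induced subgraph of $\overline G$ whose components are $t$ odd cycles, and let $k$ of them be triangles. Then $3k+5(t-k)\le n$, so
\[
3k\ge\frac32(5t-n)\ge n-15\sigma .
\]
The vertices of these triangles induce the required subgraph of $G$.
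\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} shows that, for every order $n\ge2$, the largest sphere-of-influence dimension equals Roberts's bound for cubicity, although a realization has no freedom in the choice of its radii. The partition bound gives more when the complement has a large matching. For example, if both $G$ and $\overline G$ have perfect matchings, then the choice $W=V(G)$ gives $\sig(G)\le n/2$. By Lemma~\ref{lem:lower}, this is attained when $\overline G$ is itself a perfect matching on at least four vertices.

Two finer questions remain. The logarithmic term in Theorem~\ref{thm:refined} comes from the binary encodings, and we do not know whether it can be replaced by a constant. Corollary~\ref{cor:stability} determines the graphs with $\sig(G)=\lfloor2n/3\rfloor$ up to the deletion of $O(\log n)$ vertices, but it does not give a complete list of them.

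\end{document}
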